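\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Bd}{\mathrm{Bd}(k,n)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The singular locus of a positroid variety]{The singular, Gorenstein, and factorial loci of positroid varieties via affine patterns}
\author{Claude}
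\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Weaver characterized the smooth positroid varieties and asked for the singular locus of the others. We determine it. Its irreducible components are obtained from the bounded affine permutation by three families of pattern moves, and the generic singularity along each component is a cone of rank one matrices or a quadric cone. We compute the dimension of the tangent space at every point and show that rationally smooth points are smooth. We then prove that the non-Cartier locus of any Weil divisor is a union of components of the singular locus. This determines the Gorenstein locus and the factorial locus of every positroid variety, and it shows that a $\Q$-factorial positroid variety is smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Positroid varieties} are the closures of the strata obtained by decomposing the complex Grassmannian $Gr(k,n)$ according to the ranks of cyclic intervals of columns. They arose from Postnikov's work on total positivity \cite{Po}, and their geometry was developed by Knutson, Lam, and Speyer \cite{KLS}.

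Billey and Weaver \cite[Thm.~1.7]{BW} proved that a positroid variety is smooth exactly when its decorated permutation has no crossed alignment, or equivalently when its positroid is a direct sum of uniform matroids. They computed the tangent spaces at the points fixed by the diagonal torus $T$, and they posed the problem of identifying the singular locus \cite[Problem~10.2]{BW}. Fluegemann \cite{F1,F2} computed the multiplicities at the $T$-fixed points and gave a pipe dream test for smoothness there. He notes in \cite[Ch.~1]{F2} that the singular locus is a union of positroid varieties, and leaves its description open. In this paper we solve that problem, and we also locate the points that are not Gorenstein or not factorial.

We index positroid varieties by the set $\Bd$ of \textit{bounded affine permutations}. These are the bijections $f:\Z\to\Z$ with
\[
f(i+n)=f(i)+n,\qquad i\le f(i)\le i+n,\qquad \sum_{i=1}^n (f(i)-i)=kn .
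\]
Reducing $f$ modulo $n$ gives the decorated permutation. An \textit{inversion} of $f$ is a pair $a<b$ with $f(a)>f(b)$. Let $\Inv(f)$ be the set of inversions up to translation by $(n,n)$. Its elements correspond to the alignments of the chord diagram, and $\ell(f)=\#\Inv(f)$ is the codimension of the positroid variety $\Pi_f$. We write $f\le g$ when $\Pi_g\subseteq\Pi_f$, so $\Pi_f$ is the disjoint union of the open strata $\Pi_g^\circ$ with $g\ge f$.

For $e=(a,b)\in\Inv(g)$, let $gt_e\in\Bd$ be obtained by exchanging the values of $g$ at $a+jn$ and $b+jn$ for all $j$. This turns an alignment into a crossing. Put
\[
E(f,g)=\{e\in\Inv(g)\;:\;f\le gt_e\}.
\]
Our first theorem extends \cite[Thm.~1.5]{BW} from the $T$-fixed points to all points.

\begin{Th}\label{thm:tangent}
Let $f\le g$ and $V\in\Pi_g^\circ$. The tangent space to $\Pi_f$ at $V$ has dimension $\dim\Pi_g+\#E(f,g)$.
\end{Th}

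To state the main theorem we need three families of pairs $(\sigma,\tau)$ of permutations in $S_N$. In one-line notation, $[i,j]$ stands for the increasing run $i,i+1,\dots,j$, which is empty if $j<i$. The bars divide the positions into \textit{layers}. For $N=p+q$, let
\begin{equation}\label{eq:two}
\sigma=1,[q+1,N-1]\;\big|\;[2,q],N,\qquad\qquad \tau=[q+1,N]\;\big|\;[1,q].
\end{equation}
For $N=p+m+q$, let
\begin{equation}\label{eq:three}
\begin{aligned}
\sigma&=q+1,[q+m+1,N-1]\;\big|\;1,[q+2,q+m-1],N\;\big|\;[2,q],q+m,\\
\tau&=[q+m+1,N]\;\big|\;[q+1,q+m]\;\big|\;[1,q].
\end{aligned}
\end{equation}
We use the following parameters, and attach a \textit{model cone} to each pair.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|l}
type & pair & $\ell(\tau)-\ell(\sigma)$ & model cone\\ \hline
I$(p,q)$ & \eqref{eq:two}, $p,q\ge2$ & $p+q-1$ & $p\times q$ matrices of rank $\le1$\\
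II$(p,q)$ & \eqref{eq:three}, $m=2$, $p,q\ge1$ & $p+q+1$ & $2\times(p+q)$ matrices of rank $\le 1$\\
III$(m)$ & \eqref{eq:three}, $m\ge3$, $p=q=1$ & $2m-1$ & $z_1z_1'+\dots+z_mz_m'=0$ in $\C^{2m}$
\end{tabular}
\end{center}

\begin{Def}\label{def:move}
Let $f,h\in\Bd$, and let $(\sigma,\tau)$ be a pair in the table. We say that $f\to h$ is a \textit{singular move} of that type if there is a set $S$ of $N$ integers with $\max S-\min S<n$ such that
\begin{enumerate}
\item $f$ and $h$ agree outside $S+n\Z$, and $f(S)=h(S)$,
\item the values of $f$ and $h$ on $S$ have relative orders $\sigma$ and $\tau$ respectively, and
\item $\ell(h)-\ell(f)=\ell(\tau)-\ell(\sigma)$.
\end{enumerate}
\end{Def}

The smallest moves are $1324\to3412$ and $2143\to4231$. In the chord diagram, the first starts from an alignment crossed by two arcs in opposite directions. The second starts from two alignments that cross each other.

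\begin{Th}\label{thm:main}
Let $f\le g$ and $V\in\Pi_g^\circ$. The following are equivalent.
\begin{enumerate}
\item The variety $\Pi_f$ is smooth at $V$.
\item The variety $\Pi_f$ is rationally smooth at $V$.
\item We have $\#E(f,g)=\ell(g)-\ell(f)$.
\item There is no singular move $f\to h$ with $h\le g$.
\end{enumerate}
The irreducible components of the singular locus of $\Pi_f$ are exactly the varieties $\Pi_h$ for which $f\to h$ is a singular move. Near any point of $\Pi_h^\circ$, the variety $\Pi_f$ is analytically the product of a smooth variety and the model cone at its vertex.
\end{Th}

\begin{Ex}\label{ex:five}
Write $v_i$ for the columns of a matrix representing $V$. The variety $\Delta_{123}=\Delta_{345}=0$ in $Gr(3,6)$ is $\Pi_f$ with $f(-1),\dots,f(4)=2,4,3,6,5,7$. Its singular locus has five components.
\begin{center}\small
\begin{tabular}{l|l|l|l}
type & $S$ & $h(-1),\dots,h(4)$ & $\Pi_h$\\ \hline
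I$(2,2)$ & $\{-1,0,1,2\}$ & $4,6,2,3,5,7$ & $\rank(v_1,v_2,v_3)\le1$, $\rank(v_1,\dots,v_5)\le2$\\
I$(2,2)$ & $\{0,2,3,4\}$ & $2,6,3,7,4,5$ & $\rank(v_3,v_4,v_5)\le1$, $\rank(v_1,\dots,v_5)\le2$\\
I$(2,2)$ & $\{-1,0,1,3\}$ & $4,5,2,6,3,7$ & $v_3=0$, $\rank(v_1,v_2)\le1$\\
I$(2,2)$ & $\{1,2,3,4\}$ & $2,4,6,7,3,5$ & $v_3=0$, $\rank(v_4,v_5)\le1$\\
II$(1,1)$ & $\{0,1,2,3\}$ & $2,6,4,5,3,7$ & $v_3=0$, $\rank(v_1,\dots,v_5)\le2$
\end{tabular}
\end{center}
Positions $2,\dots,7$ carry the pattern $\sigma$ of type III$(4)$. They give no component, because the resulting permutation has $h(7)=5$ and is not bounded. Type III$(3)$ does occur for $\Delta_{1234}=\Delta_{4567}=0$ in $Gr(4,8)$, along $v_4=0$, $\rank(v_1,\dots,v_7)\le3$.
\end{Ex}

The components also control the divisors through every point, however special the point is.

\begin{Th}\label{thm:div}
The locus where a Weil divisor on $\Pi_f$ fails to be Cartier is a union of components of the singular locus of types \textup{I} and \textup{II}. Furthermore, the following hold.
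\begin{enumerate}
\item The non-Gorenstein locus of $\Pi_f$ is the union of the components of type \textup{I}$(p,q)$ with $p\ne q$ and of type \textup{II}$(p,q)$ with $(p,q)\ne(1,1)$.
\item The non-factorial locus is the union of all components of types \textup{I} and \textup{II}.
\item A Weil divisor that is $\Q$-Cartier at a point is Cartier at that point.
\end{enumerate}
\end{Th}

This adds four conditions to the list in \cite[Thm.~1.7]{BW}.

\begin{Cor}\label{cor:global}
Each of the following is equivalent to the smoothness of $\Pi_f$: it is rationally smooth; it is locally factorial; it is $\Q$-factorial; $f$ admits no singular move of type \textup{I} or \textup{II}.
\end{Cor}

These results build on the theory of Schubert varieties in the flag variety. The three families of patterns are those found there by Billey--Warrington \cite{BWa}, Cortez \cite{Co}, Kassel--Lascoux--Reutenauer \cite{KLR}, and Manivel \cite{M1}, and the model cones are due to Cortez and Manivel \cite{Co,M2}. We use their classification as an input. The new content of Theorem~\ref{thm:main} is that the cyclic rank conditions create no further components, and that boundedness selects the patterns that contribute. Singularities of certain projected Richardson varieties were studied earlier by Billey and Coskun \cite{BC}.

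For Schubert varieties, the analogs of Theorem~\ref{thm:div}(1) and (2) were conjectured by Woo and Yong \cite{WY}. Dou \cite{Do} recently proved them, together with the statement for arbitrary Weil divisors, and showed that this statement fails in type $D$. Our proof does not use Dou's theorem and gives another proof of it; see Remark~\ref{rem:dou}.

Section~\ref{sec:back} collects the results we quote. In Section~\ref{sec:slice} we construct transverse slices and prove Theorem~\ref{thm:tangent}, which gives $(1)\Leftrightarrow(3)$ in Theorem~\ref{thm:main}. Section~\ref{sec:moves} completes the proof of Theorem~\ref{thm:main} by unwrapping a periodic Bruhat interval into a long finite one. In Section~\ref{sec:pic} we find the punctured slices that carry a nontrivial line bundle. Section~\ref{sec:gor} deduces Theorem~\ref{thm:div} and Corollary~\ref{cor:global}, and Section~\ref{sec:future} lists open problems.

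\section{Background}\label{sec:back}

Throughout, $x$ and $y$ denote elements of $\Z+\frac12$. A \textit{translate} of a pair, set, or function is its shift by a multiple of $n$ in all indices.

\subsection{Bounded affine permutations}
Let $w:\Z\to\Z$ be a bijection with $w(i)-i$ bounded. For an inversion $(a,b)$ of $w$, define
\[
R_w(a,b)=\{(x,y):a<x<b,\ w(b)<y<w(a)\}.
\]
Exchanging the values at $a$ and $b$ subtracts the indicator function of this rectangle from
\[
\nu_w(x,y)=\#\{i>x: w(i)<y\}.
\]
It has the same effect on $\#\{i<x:w(i)>y\}$. If $i\le w(i)\le i+n$ for all $i$, then every inversion satisfies $a<b\le w(b)<w(a)\le a+n$, so
\begin{equation}\label{eq:short}
b-a<n\qquad\text{and}\qquad w(a)-w(b)<n .
\end{equation}
An inversion of $g\in\Bd$ also has $g(a)-a>g(b)-b$. Hence we may regard $\Inv(g)$ as a directed graph on $\Z/n\Z$, with edges $a\to b$, having no multiple edges and no directed cycles.

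By \cite[\S3, \S5]{KLS}, we have $f\le g$ if and only if $\nu_f\le\nu_g$, and $\Bd$ is a lower order ideal in a copy of Bruhat order on the affine symmetric group. The translates of $R_g(e)$ are disjoint by \eqref{eq:short}. So for $f\le g$,
\begin{equation}\label{eq:E}
E(f,g)=\{e\in\Inv(g):\nu_f<\nu_g\text{ everywhere on }R_g(e)\}.
\end{equation}
We use three standard facts about Bruhat order \cite[Ch.~2]{BB}.
\begin{enumerate}
\item[(B1)] It is graded by $\ell$, and every cover has the form $gt_e\lessdot g$ with $e\in\Inv(g)$.
\item[(B2)] If the values in an interval of at most $n$ positions are permuted, and this is repeated periodically, then $\ell$ changes by the change in the number of inversions inside that interval. In particular, $gt_{(a,c)}\lessdot g$ if and only if no $b$ has $a<b<c$ and $g(a)>g(b)>g(c)$.
\item[(B3)] An open interval $(f,g)$ is the face poset of a regular cell decomposition of a sphere of dimension $\ell(g)-\ell(f)-2$. So if $\ell(g)-\ell(f)\ge3$, any two atoms of $[f,g]$ are joined by a sequence of atoms in which consecutive terms have a common cover in $[f,g]$.
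\end{enumerate}

\subsection{Positroid varieties}
Represent $V\in Gr(k,n)$ by a matrix with columns $v_1,\dots,v_n$, and set $v_{i+n}=v_i$.

\begin{Th}[{\cite[\S5]{KLS}}]\label{thm:KLS}
The variety $\Pi_f$ is irreducible, normal, and Cohen--Macaulay, and its ideal is generated by Pl\"ucker coordinates. It is defined as a scheme by the conditions
\[
\rank(v_i:x<i<y)\le y-x-\nu_f(x,y)\qquad(x<y).
\]
The open stratum $\Pi_f^\circ$, where all of these are equalities, is smooth and is isomorphic to an open Richardson variety. On $\Pi^\circ_f$, the $k$ vectors $v_{f(a)}$ with $a<y<f(a)$ form a basis of $\C^k$ for each $y$.
\end{Th}

The bases in the last statement form the Grassmann necklace.

\begin{Cor}\label{cor:cl}
The variety $\Pi_f$ is unirational, and its divisor class group is generated by the divisors $\Pi_{f'}$ with $f\lessdot f'$.
\end{Cor}

\begin{proof}
By the product decomposition of \cite[Lemma~A.4]{KL}, the product of an open Richardson variety with a suitable affine space is an open subset of a Schubert cell. Hence $\Pi_f^\circ$ is unirational with trivial class group. Its complement in $\Pi_f$ is the union of the $\Pi_{f'}$.
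\end{proof}

\subsection{Singular loci of Schubert varieties}
For $u\in S_M$, let $X_u$ be the Schubert variety of codimension $\ell(u)$ in the flag variety. Call $u\to w$ a \textit{finite singular move} if $u$ and $w$ agree outside a set $S$, their values on $S$ have relative orders $\sigma$ and $\tau$ for a pair in the table, and $\ell(w)-\ell(u)=\ell(\tau)-\ell(\sigma)$.

\begin{Th}\label{thm:finite}
Let $u\le v$ in $S_M$.
\begin{enumerate}
\item \textup{\cite{LS}} The variety $X_u$ is singular at the fixed point $v$ if and only if more than $\ell(v)-\ell(u)$ transpositions $t$ satisfy $u\le vt<v$.
\item \textup{\cite{BWa,Co,KLR,M1}} The components of the singular locus of $X_u$ are the $X_w$ for which $u\to w$ is a finite singular move.
\end{enumerate}
\end{Th}

Part (2) is stated in the interval pattern form of \cite[\S6]{WY}. Schubert varieties are indexed there by dimension, so our permutations are theirs multiplied on the left by $w_0$.

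\subsection{The model cones}\label{sec:cones}
For $r,s\ge2$, the variety of $r\times s$ matrices of rank at most one is irreducible of dimension $r+s-1$ and is singular exactly at the origin. Its class group is $\Z$, and it is Gorenstein if and only if $r=s$ \cite[\S8]{BV}. The quadric of type III is singular exactly at the origin and has trivial class group \cite[\S11]{Fo}. The class group of a normal positively graded $\C$-algebra equals that of its local ring at the vertex \cite[\S10]{Fo}.

A variety is \textit{rationally smooth} at a point if some neighborhood of the point is a rational homology manifold. By the Gysin sequence, the cone over a smooth projective variety can be rationally smooth at its vertex only if that variety has the Betti numbers of a projective space. This fails for a product of two projective spaces and for an even-dimensional quadric. So no model cone is rationally smooth at its vertex.

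\section{Reduction to Transverse Slices}\label{sec:slice}

Positroid varieties are known to be locally modeled on Kazhdan--Lusztig varieties of the affine flag variety \cite{Sn,GKL}, and the latter have determinantal equations \cite{EH}. We give a direct construction in the form we need.

Fix $g\in\Bd$. Let $\A_g\cong\C^{\ell(g)}$ be the space of $\Z\times\Z$ matrices $U$ with $U_{b+n,a+n}=U_{ba}$ and $U_{aa}=1$, in which an off-diagonal entry $U_{ba}$ is zero unless $(a,b)$ is an inversion of $g$. Its coordinates are $z_e=z_{ab}=U_{ba}$ for $e=(a,b)\in\Inv(g)$, and its origin $0$ is the identity matrix.

Let $\nu_U(x,y)$ be the dimension of the space of finitely supported row vectors $\xi=(\xi_b)_{b>x}$ with $(\xi U)_a=0$ whenever $g(a)>y$. At the origin this function is $\nu_g$. The last index $b$ in the support of such a $\xi$ has $(\xi U)_b=\xi_b\neq0$, so $b\le g(b)<y$. Therefore $\nu_U(x,y)=0$ for $y\le x$, and
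\[
\nu_U(x,y)=y-x-\rank U[x,y]\qquad(x<y).
\]
Here $U[x,y]$ is the submatrix with rows $x<b<y$ and columns in the $k$-element set $J_y=\{a:a<y<g(a)\}$.

\begin{Def}
For $f\le g$, the \textit{slice} $Y_{f,g}\subseteq\A_g$ is the subscheme defined by the minors of size $y-x-\nu_f(x,y)+1$ of $U[x,y]$, for all $x<y$. Its points are the $U$ with $\nu_U\ge\nu_f$.
\end{Def}

The torus $T=(\C^*)^n$ acts on $\A_g$ by conjugation with periodic diagonal matrices, and it preserves every slice. It scales the axis of $e=(a,b)$ by the character $\alpha_e=\varepsilon_a-\varepsilon_b\in\Z^n$, with indices read modulo $n$. These characters are pairwise linearly independent. The one-parameter subgroup $\gamma(s)=(s^{g(a)-a})_a$ has positive weight on every axis, so it contracts $\A_g$ to $0$.

\begin{Lemma}\label{lem:tangent}
The tangent space to $Y_{f,g}$ at $0$ is spanned by the axes of the $e\in E(f,g)$. The coordinates $z_e$ with $e\in E(f,g)$ generate $\C[Y_{f,g}]$.
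\end{Lemma}

\begin{proof}
At the origin, $U[x,y]$ is a partial permutation matrix of rank $r=y-x-\nu_g(x,y)$. If $\nu_f(x,y)<\nu_g(x,y)$, the defining minors have size at least $r+2$ and have no linear terms. If $\nu_f(x,y)=\nu_g(x,y)$, they have size $r+1$. Their nonzero linear terms are then exactly the $\pm U_{ba}$ with $b$ a zero row and $a$ a zero column. This means $a<x<b$ and $g(b)<y<g(a)$, that is, $(x,y)\in R_g(a,b)$. The first claim now follows from \eqref{eq:E}. The second follows from Nakayama's lemma for the grading given by $\gamma$.
\end{proof}

\begin{Prop}\label{prop:slice}
There are an open set $O\supseteq\Pi_g^\circ$ of $Gr(k,n)$ and a smooth morphism $\phi:O\to\A_g$ such that $\phi^{-1}(Y_{f,g})=\Pi_f\cap O$ as schemes for all $f\le g$. We have $Y_{g,g}=\{0\}$, and each $Y_{f,g}$ is an irreducible, normal, unirational variety of dimension $\ell(g)-\ell(f)$.
\end{Prop}

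\begin{proof}
Let $O$ be the set where $\{v_{g(a)}:a\in J_y\}$ is a basis for every $y$. It is open by periodicity and contains $\Pi_g^\circ$. Normalize one of these bases, so that the $v_i$ are regular functions on $O$. There is a unique periodic lower unitriangular matrix $L$ of regular functions on $O$ whose row $b$ records a relation
\[
v_{g(b)}+\sum_{a<b\le g(a)}L_{ba}\,v_{g(a)}=0 .
\]

Fix $x<y$ and consider the set
\[
K=\{a<y:g(a)>x\}=J_x\sqcup\{b:x<b<y\}=J_y\sqcup\{a:x<g(a)<y\}.
\]
The module $\mathcal O_O^k$ has generators $v_{g(a)}$, $a\in K$. The rows $x<b<y$ of $L$ are a complete set of relations, since they eliminate the generators $v_{g(b)}$ one at a time and leave the basis indexed by $J_x$. Hence the quotient of $\mathcal O_O^k$ by the $v_i$ with $x<i<y$ is presented by $L[x,y]$. By the invariance of Fitting ideals, $L[x,y]$ and $(v_i:x<i<y)$ have the same ideals of $r\times r$ minors for every $r$.

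Next factor $L=UW$, where $U\in\A_g$ and $W$ is periodic and lower unitriangular with $W_{ba}=0$ for every inversion $(a,b)$. The equations $L_{ba}=U_{ba}+W_{ba}+\sum_{a<c<b}U_{bc}W_{ca}$ determine $U$ and $W$ polynomially, by induction on $b-a$. Set $\phi(V)=U$. If $W_{ca}\ne0$, then $g(c)\ge g(a)$. So $L[x,y]$ is $U[x,y]$ times the unitriangular submatrix of $W$ on $J_y\times J_y$. By Theorem~\ref{thm:KLS}, $\phi^{-1}(Y_{f,g})=\Pi_f\cap O$.

Lemma~\ref{lem:tangent} shows that $Y_{g,g}$ is the reduced origin. Thus the fiber $\phi^{-1}(0)=\Pi_g\cap O$ is smooth of codimension $\dim\A_g$ along $\Pi_g^\circ$, and $d\phi$ is surjective there. Shrink $O$ so that $\phi$ is smooth. Then $\phi(\Pi_f\cap O)$ is an open neighborhood of $0$ in $Y_{f,g}$ that is irreducible, normal, unirational, and of dimension $\ell(g)-\ell(f)$. Its images under $\gamma$ cover $Y_{f,g}$ and all contain $0$, which proves the last claim.
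\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent} and of Theorem~\ref{thm:main}, $(1)\Leftrightarrow(3)$]
The map $\Pi_f\cap O\to Y_{f,g}$ is smooth of relative dimension $\dim\Pi_g$ and sends $V$ to $0$. Lemma~\ref{lem:tangent} gives the dimension of the tangent space. It equals $\dim\Pi_f$ exactly when (3) holds.
\end{proof}

We will need explicit points of the slices. Let $S\subset\Z$ satisfy $\max S-\min S<n$. Say that $U\in\A_g$ is \textit{supported on $S$} if $z_e=0$ unless $e$ is a translate of a pair in $S$. For such $U$, put
\[
\delta_U(x,y)=\rank\big(U_{ba}:a,b\in S,\ b>x,\ g(a)>y\big)-\#\{a\in S:a>x,\ g(a)>y\}.
\]

\begin{Lemma}\label{lem:block}
A matrix $U$ supported on $S$ lies in $Y_{f,g}$ if and only if $\delta_U\le\nu_g-\nu_f$. Moreover, the following hold.
\begin{enumerate}
\item If the nonzero coordinates of $U$ are indexed by disjoint pairs $e\subseteq S$, then $\delta_U$ is the sum of the indicator functions of their rectangles $R_g(e)$. In particular, the axis of $e$ lies in $Y_{f,g}$ if and only if $e\in E(f,g)$.
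\item Let $S=\{a<b<c\}$ with $g(a)>g(b)>g(c)$. Then $\delta_U\le1$, and $\delta_U=0$ outside $R_g(a,c)$. This rectangle is the union of $R_g(a,b)$, $R_g(b,c)$, and
\[
Q^+=(b,c)\times(g(b),g(a)),\qquad Q^-=(a,b)\times(g(c),g(b)).
\]
We have $\delta_U=0$ on $Q^+$ if $z_{ac}=0$, and $\delta_U=0$ on $Q^-$ if $z_{ac}=z_{ab}z_{bc}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The matrix $U$ is the direct sum of its blocks on the translates of $S$ and an identity matrix. Hence $\nu_g-\nu_U$ is the sum of the translates of $\delta_U$. These have disjoint supports, because $\delta_U(x,y)=0$ unless $\min S<x<\max S$. This proves the criterion. Part (1) reduces to a $2\times2$ block. In (2), the submatrix is a single row or column except on $Q^-$. It is $(z_{ac})$ on $Q^+$, and it is $\left(\begin{smallmatrix}z_{ab}&1\\ z_{ac}&z_{bc}\end{smallmatrix}\right)$ on $Q^-$, where the subtracted term is $1$.
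\end{proof}

\section{Singular Moves and Unwrapping}\label{sec:moves}

We first compute the slice of a singular move. We then show that every singular point is accounted for by a move.

\subsection{The slice of a move}
Denote the layers of $S$ from left to right by $A,B$ in type I, and by $A,B,C$ in types II and III. Write $U_{BA}$ for the submatrix with rows $B$ and columns $A$, and similarly for other sets.

\begin{Lemma}\label{lem:model}
Let $f\to h$ be a singular move on $S$. Then $f<h$, and no inversion of $h$ joins two different translates of $S$. The slice $Y_{f,h}$ consists of the matrices supported on $S$ with $\rank U_{BA}\le1$ in type \textup{I}, and with
\begin{equation}\label{eq:complex}
\rank U_{BA}\le1,\qquad\rank U_{CB}\le1,\qquad U_{CA}=0,\qquad U_{CA}=U_{CB}U_{BA}
\end{equation}
in types \textup{II} and \textup{III}. It is isomorphic to the model cone, with vertex $0$.
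\end{Lemma}

\begin{proof}
Since $\sigma<\tau$, we have $f<h$. The largest value of $\tau$ precedes the smallest, so $\max h(S)-\min h(S)<n$ by \eqref{eq:short}. Thus the positions and values on $S+n$ all exceed those on $S$, which proves the claim about inversions.

By Lemma~\ref{lem:block}, a matrix supported on $S$ lies in $Y_{f,h}$ if and only if
\[
\rank\big(U_{ba}:a,b\in S,\ b>x,\ h(a)>y\big)\le\#\{a\in S:a>x,\ f(a)>y\}
\]
for all $x,y$. These are the Schubert rank conditions of $\sigma$. By Fulton's essential set theorem \cite[\S3]{Fu}, it suffices to impose them with $x$ at a descent of $\sigma$ and $y$ at a descent of $\sigma^{-1}$. In type I this leaves only $\rank U_{BA}\le1$. In types II and III the descents are $p,p+m$ and $q,q+m$, and the four conditions are
\[
\rank U_{B\cup C,A}\le1,\quad \rank U_{C,A\cup B}\le1,\quad U_{CA}=0,\quad
\rank\begin{pmatrix}U_{BA}&I_m\\U_{CA}&U_{CB}\end{pmatrix}\le m .
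\]
Together they are equivalent to \eqref{eq:complex}.

In type III, \eqref{eq:complex} defines the quadric. In type II, write $B=\{b<b'\}$. Then \eqref{eq:complex} says that $U_{CA}=0$ and that the matrix with columns
\begin{equation}\label{eq:matrix}
\begin{pmatrix}z_{ab}\\ z_{ab'}\end{pmatrix}\ (a\in A),\qquad
\begin{pmatrix}z_{b'c}\\ -z_{bc}\end{pmatrix}\ (c\in C)
\end{equation}
has rank at most one. In every type we have found a closed copy of the model cone in $Y_{f,h}$. Its dimension is $\ell(\tau)-\ell(\sigma)=\ell(h)-\ell(f)$, so by Proposition~\ref{prop:slice} it is all of $Y_{f,h}$.
\end{proof}

\subsection{Unwrapping}
The idea is to lift a chain from $f$ to $g$ to a long finite window. The excess in the tangent space grows with the length of the window, while the loss at its two ends stays bounded.

\begin{Prop}\label{prop:unwrap}
If $f\le g$ and $\#E(f,g)>\ell(g)-\ell(f)$, then there is a singular move $f\to h$ with $h\le g$.
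\end{Prop}

\begin{proof}
Let $r=\ell(g)-\ell(f)$. Choose a chain $f=g_0\lessdot\dots\lessdot g_r=g$, with $g_{j-1}=g_jt_{e_j}$ and $e_j\in\Inv(g_j)$. Fix a large integer $M$ and put $I_j=\{i\in\Z:|i|\le(M-j)n\}$. Set $u_0=f$. Obtain the bijection $u_j$ from $u_{j-1}$ by exchanging the values at each translate of $e_j$ that is contained in $I_{j-1}$.

By \eqref{eq:short} and induction, $u_j=g_j$ on $I_j$. So each exchange in step $j$ adds to $\nu$ the indicator function of a translate of $R_{g_j}(e_j)$. The translates of $e_j$ span disjoint intervals, so by (B2) each exchange also adds exactly one inversion inside $I_0$. For $u=u_r$ we conclude that
\[
\nu_f\le\nu_u\le\nu_g,\qquad\text{and}\qquad \nu_u(x,y)=\nu_g(x,y)\ \text{ for }|x|<(M-r)n .
\]

For a bijection $w$ that agrees with $f$ outside $I_0$, let $\bar w$ be the finite permutation recording the relative order of its values on $I_0$. Bruhat order on these permutations is given by comparing the functions $\nu_w$. Each step makes at most $2M$ exchanges, so $\ell(\bar u)-\ell(\bar f)\le2Mr$. On the other hand, each element of $E(f,g)$ has at least $2(M-r)-1$ translates inside $I_r$. By \eqref{eq:E}, each such translate gives a transposition $t$ with $\bar f\le\bar ut<\bar u$. For large $M$,
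\[
(r+1)\big(2(M-r)-1\big)>2Mr .
\]
Theorem~\ref{thm:finite} therefore gives a finite singular move $\bar f\to\bar w$ with $\bar w\le\bar u$. The corresponding bijection $w$ agrees with $f$ outside the set $S\subseteq I_0$ of the move, and $\nu_f\le\nu_w\le\nu_g$.

We claim that $i\le w(i)\le i+n$ for all $i$. The lower bound follows from $\nu_w(x,x)\le\nu_g(x,x)=0$. For the upper bound, both $\nu_f$ and $\nu_g$ equal $n-k$ at $(x,x+n)$, so $\nu_w$ does too. Exchanges alter $\nu_w(x,y)$ and $\#\{i<x:w(i)>y\}$ by the same amount. Hence
\[
\#\{i<x:w(i)>x+n\}=\#\{i<x:f(i)>x+n\}=0
\]
for all $x$, which proves the claim.

In every pattern $\tau$ the first entry exceeds the last. So $(\min S,\max S)$ is an inversion of $w$, and \eqref{eq:short} gives $\max S-\min S<n$. We can therefore repeat the move on every translate of $S$ to obtain $h\in\Bd$. By (B2), $\ell(h)-\ell(f)=\ell(\bar w)-\ell(\bar f)$, so $f\to h$ is a singular move. Finally, $\nu_h-\nu_f$ is the sum of the translates of $\nu_w-\nu_f$. These have disjoint supports, and each is at most the periodic function $\nu_g-\nu_f$. Thus $h\le g$.
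\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\to h$ be a singular move. Proposition~\ref{prop:slice} and Lemma~\ref{lem:model} give the product description along $\Pi_h^\circ$. By Section~\ref{sec:cones}, $\Pi_f$ is not rationally smooth at any point of $\Pi_h^\circ$, and hence at any point of its closure $\Pi_h$. This proves $(2)\Rightarrow(4)$. Theorem~\ref{thm:tangent} shows that $\#E(f,g)\ge\ell(g)-\ell(f)$ always holds, so Proposition~\ref{prop:unwrap} gives $(4)\Rightarrow(3)$. We already know $(3)\Leftrightarrow(1)$, and $(1)\Rightarrow(2)$ is clear.

The singular locus is therefore the union of the $\Pi_h$. The model cone is singular only at its vertex, so near $\Pi_h^\circ$ the singular locus equals $\phi^{-1}(0)=\Pi_h\cap O$. Thus each $\Pi_h$ is a component.
\end{proof}

\begin{Rem}
By (B2), the components can be listed as follows. For $i=1,\dots,n$, take the permutation in $S_n$ with the relative order of $f(i),\dots,f(i+n-1)$, and list the components of the singular locus of its Schubert variety. Apply the corresponding moves periodically to $f$, and keep the results that are bounded. With the algorithm of \cite{BWa}, this takes time polynomial in $n$.
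\end{Rem}

\section{Line Bundles on Punctured Slices}\label{sec:pic}

Write $Y=Y_{f,g}$ and $E=E(f,g)$, and put $Z^*=Z\setminus\{0\}$ for $Z\subseteq\A_g$. This section proves the following statement.

\begin{Th}\label{thm:pic}
If $\Pic(Y^*)\ne0$, then $f\to g$ is a singular move of type \textup{I} or \textup{II}.
\end{Th}

\subsection{Weight lines}
In the spirit of Goresky--Kottwitz--MacPherson \cite{GKM}, we record a line bundle by its weights on the one-dimensional orbits. Let $\LL$ be a line bundle on $Y^*$. Since $Y^*$ is normal, we may fix a $T$-linearization of $\LL$ \cite{KKLV}. For $e\in E$, the weights of the $T$-eigensections of $\LL$ over the punctured axis of $e$ form a coset of $\Z\alpha_e$ in $\Z^n$. Let $\lambda_e\subset\R^n$ be the affine line through this coset. Its integer points are exactly the coset.

Call a set of edges \textit{concurrent} if their lines have a common point. For two distinct edges, a common point is unique. It is also integral, as one sees by reading the coordinate at an endpoint of one edge that is not an endpoint of the other.

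\begin{Lemma}\label{lem:concurrent}
\textup{(1)} Let $Z\subseteq Y$ be a closed, normal, irreducible, $T$-stable subvariety. If $\LL$ is trivial on $Z^*$, then the edges whose axes lie in $Z$ are concurrent. This applies whenever $Z$ is an affine space.

\textup{(2)} If $\dim Y\ge2$ and $E$ is concurrent, then $\LL$ is trivial.
\end{Lemma}

\begin{proof}
(1) We may assume $\dim Z\ge2$. Units on $Z^*$ extend to $Z$, and they are constant because $\C[Z]$ is a positively graded domain. So a nowhere vanishing section is a $T$-eigenvector, and its weight lies on all of the lines in question.

(2) After twisting by a character, we may assume that the common point is $0$. Then $\LL$ has a nowhere vanishing invariant section over each punctured axis. Let $P=Y^*/\gamma(\C^*)$, a normal unirational projective variety. Since the $\alpha_e$ are pairwise independent, the $T$-fixed points of $P$ are the images of the axes.

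By the Borel fixed point theorem, the closure in $Y^*$ of any orbit $T\cdot U$ contains a punctured axis. The stabilizer of $U$ fixes this closure pointwise and acts on $\LL$ over it by a single character, which must then be trivial. By Kempf's descent lemma \cite[Thm.~2.3]{DN}, $\LL$ is the pullback of a $T$-linearized line bundle $\bar\LL$ on $P$. This bundle has weight $0$ at every fixed point.

Every irreducible $T$-stable curve in $P$ is the closure of a one-dimensional orbit, so $\bar\LL$ has degree $0$ on it. Such curves generate the Chow group of curves \cite[Thm.~1]{FMSS}, so $\bar\LL$ is numerically trivial. A projective resolution of $P$ is unirational, hence simply connected \cite{Se}, so every numerically trivial line bundle on it is trivial. Since $P$ is normal, the projection formula shows that $\bar\LL$ is trivial.
\end{proof}

The next lemma passes to the boundary. Dou \cite{Do} uses the topology of Bruhat intervals in a related way for torsion classes.

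\begin{Lemma}\label{lem:boundary}
Suppose that $\dim Y\ge4$ and that $\LL$ is trivial on $Y_{f',g}^*$ for every atom $f'$ of $[f,g]$. Then $\LL$ is trivial.
\end{Lemma}

\begin{proof}
For each atom $f'$, the lines of $E(f',g)$ have a unique common point. If two atoms have a common cover $f''\le g$, then $\#E(f'',g)\ge\dim Y_{f'',g}\ge2$, so their points agree. By (B3) all atoms give the same point $\chi$. Thus $\chi\in\lambda_e$ for every $e\in E$ with $gt_e\ne f$.

Suppose $gt_e=f$ with $e=(a,c)$. This is not a cover, so there is $b$ with $a<b<c$ and $g(a)>g(b)>g(c)$. By Lemma~\ref{lem:block}(2), $Y$ contains the three-dimensional space of matrices supported on $\{a,b,c\}$. Hence $(a,b)$, $(b,c)$, $(a,c)$ are concurrent, and again $\chi\in\lambda_e$. Now apply Lemma~\ref{lem:concurrent}(2).
\end{proof}

\subsection{Slices with a determinantal boundary divisor}
In this subsection we assume that $f\lessdot f'$, that $f'\to g$ is a singular move of type I or II on $S$, and that $\LL$ is nontrivial on $Y'^*$, where $Y'=Y_{f',g}$.

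By Lemma~\ref{lem:model}, the graph $E'=E(f',g)$ consists of all edges from each layer of $S$ to the next. These edges index the entries of the rank one matrix $U_{BA}$ or \eqref{eq:matrix}. Call two of them a \textit{diagonal pair} if their entries share neither a row nor a column. Thus a diagonal pair is either two disjoint edges between the same two layers, or a directed path of length two. Let $H\subset\R^n$ be the span of the $\alpha_e$ with $e\in E'$. The graph $E'$ is connected, so $\dim H=\#S-1=\dim Y'$.

\begin{Lemma}\label{lem:skew}
The lines $\lambda_e$ with $e\in E'$ lie in a single coset of $H$. No diagonal pair is concurrent.
\end{Lemma}

\begin{proof}
Index $E'$ by matrix positions $ij$. Each row and each column of the matrix spans a linear space in $Y'$. So the lines of row $i$ share a point $\rho_i$, the lines of column $j$ share a point $\kappa_j$, and $\rho_i-\kappa_j=c_{ij}\alpha_{ij}$ for some scalars $c_{ij}$. This gives the first claim.

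The edges of a $2\times2$ submatrix form a $4$-cycle, so the only linear relation among their characters is $\alpha_{ij}+\alpha_{i'j'}=\alpha_{ij'}+\alpha_{i'j}$. It follows that all $c_{ij}$ have the same value $c$. By Lemma~\ref{lem:concurrent}(2) for $Y'$, we have $c\neq0$. If $\lambda_{ij}$ met $\lambda_{i'j'}$, then $c\alpha_{ij'}=\rho_i-\kappa_{j'}$ would lie in the span of $\alpha_{ij}$ and $\alpha_{i'j'}$, which it does not.
\end{proof}

\begin{Lemma}\label{lem:newedge}
Some $e\in E$ has $\alpha_e\notin H$.
\end{Lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:tangent}, every coordinate $z_e$ with $\alpha_e\notin H$ then vanishes on $Y$. No inversion of $g$ joins different translates of $S$, so every matrix in $Y$ is supported on $S$. Choose $U\in Y\setminus Y'$ and put $d=\nu_g-\nu_f$. We have $d\ge\delta_U$, and $d\ge1$ on $R_g(e)$ for all $e\in E'$.

We will find a $T$-stable affine plane in $Y$ containing the axes of a diagonal pair, contrary to Lemmas~\ref{lem:concurrent}(1) and~\ref{lem:skew}. Let $a,b,c$ be the first elements of the layers $A,B,C$, and let $a',b',c'$ be the last. The matrix $U$ violates a condition of Lemma~\ref{lem:model}. In type I only the first case below arises.

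\textbf{Case 1}: $\rank U_{BA}\ge2$. Then $a\neq a'$, and $\delta_U\ge2$ on
\[
(a',b)\times(g(b'),g(a))=R_g(a,b')\cap R_g(a',b).
\]
By Lemma~\ref{lem:block}(1), the coordinate plane of $z_{ab'}$ and $z_{a'b}$ lies in $Y$.

\textbf{Case 2}: $\rank U_{CB}\ge2$. In the same way, the plane of $z_{bc'}$ and $z_{b'c}$ lies in $Y$.

\textbf{Case 3}: $U_{CA}\ne0$. Then $\delta_U\ge1$ on $(b',c)\times(g(b'),g(a))$, which is $Q^+$ for the triple $\{a,b',c\}$. By Lemma~\ref{lem:block}(2), $Y$ contains the matrices supported on this triple with $z_{ac}=z_{ab'}z_{b'c}$. They form an affine plane containing the axes of $a\to b'\to c$.

\textbf{Case 4}: $U_{CA}\ne U_{CB}U_{BA}$. Then $\delta_U\ge1$ on $(a',b)\times(g(c'),g(b))$, which is $Q^-$ for the triple $\{a',b,c'\}$. So $Y$ contains the coordinate plane of $z_{a'b}$ and $z_{bc'}$.
\end{proof}

\begin{Lemma}\label{lem:toric}
The variety $Y^*$ is smooth.
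\end{Lemma}

\begin{proof}
A general $T$-orbit in $Y$ has dimension equal to the rank of $\{\alpha_e:e\in E\}$. By Lemma~\ref{lem:newedge} this rank is at least $\dim H+1=\dim Y$. So equality holds, $Y$ is toric, and $\C[Y]$ is the algebra of the monoid generated by the $\alpha_e$.

The orbit closures in $Y$ correspond to the faces of the cone spanned by the $\alpha_e$. The axes show that every $\alpha_e$ spans an extreme ray. The divisor $Y'$ gives a facet that spans $H$ and contains exactly the characters of $E'$. So the characters of the \textit{new edges}, those of $E\setminus E'$, lie strictly on one side of $H$.

For a new edge $e_0$, let $F(e_0)$ be the set of $e\in E'$ such that contracting $e_0$ and $e$ in the graph $E$ creates no directed cycle or loop. For such an $e$, some function on the vertices is constant along $e_0$ and $e$ and strictly decreasing along all other edges. Hence $\alpha_{e_0}$ and $\alpha_e$ span a face. Its orbit closure is an affine plane, so $\lambda_{e_0}$ meets $\lambda_e$. But $\lambda_{e_0}$ meets a coset of $H$ in at most one point. By Lemma~\ref{lem:skew},
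\begin{equation}\label{eq:F}
F(e_0)\text{ contains no diagonal pair.}
\end{equation}

The new edges raise the rank by exactly one. So either there is a single new edge $e_0$ and it is disjoint from $S$, or all new edges join one vertex $s_0\notin S$ to a subset $K\subseteq S$. In the first case $F(e_0)=E'$, contrary to \eqref{eq:F}. In the second case the new edges all leave $s_0$ or all enter $s_0$. The rest of the argument concerns only the layered graph and is symmetric under reversing all edges, so assume that they leave $s_0$.

The set $K$ lies in one layer. Otherwise there would be a directed path from some $s\in K$ to some $s'\in K$, and the character of $s_0\to s'$ would not be extreme. Fix $s\in K$ and let $e_0$ be the edge $s_0\to s$. Contracting $e_0$ gives the graph $E'$ together with edges $s\to s'$ for $s'\in K\setminus\{s\}$. An edge $e\in E'$ fails to lie in $F(e_0)$ only if this graph has a second directed path between its ends, and such a path must use an added edge. Hence $\#K\ge2$ by \eqref{eq:F}. Furthermore, $F(e_0)$ contains every edge of $E'$ whose tail is not $s$ and whose head is not in $K\setminus\{s\}$. Now \eqref{eq:F} leaves the following possibilities.
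\begin{itemize}
\item In type I with $K\subseteq B$, all edges into $(B\setminus K)\cup\{s\}$ lie in $F(e_0)$. So $K=B$, and $E$ has layers $A\cup\{s_0\},B$.
\item In type I with $K\subseteq A$, all edges out of $A\setminus\{s\}$ lie in $F(e_0)$. So $\#A=2$ and $K=A$, and $E$ has layers $\{s_0\},A,B$.
\item In type II, if $K\subseteq A$, then $F(e_0)$ contains a path of length two starting in $K\setminus\{s\}$. If $K\subseteq C$, it contains one ending at $s$. So $K=B$, and $E$ has layers $A\cup\{s_0\},B,C$.
\end{itemize}
In each case $E$ is the graph of a model cone of type I or II. The graph determines the monoid, so $Y$ is isomorphic to that cone, with vertex $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
We use induction on $\dim Y$. Let $\LL$ be a nontrivial line bundle on $Y^*$. If $Y$ were smooth at $0$, it would be an affine space by Lemma~\ref{lem:tangent}, and $\LL$ would be trivial. So Theorem~\ref{thm:main} gives a singular move $f\to h$ with $h\le g$. By Proposition~\ref{prop:slice}, $Y$ is singular along $Y_{h,g}$.

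If $\dim Y\le3$, then $h=g$, because every move raises the length by at least $3$. If $\dim Y\ge4$, then Lemma~\ref{lem:boundary} gives an atom $f'$ such that $\LL$ is nontrivial on $Y^*_{f',g}$. By induction $f'\to g$ has type I or II, so $Y^*$ is smooth by Lemma~\ref{lem:toric}. Again $h=g$. Finally, the move $f\to g$ is not of type III, since that cone has trivial class group.
\end{proof}

\section{The Gorenstein and Factorial Loci}\label{sec:gor}

We now return from the slices to the positroid variety.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $D$ be a Weil divisor on $\Pi_f$. By Corollary~\ref{cor:cl} we may assume that $D=\sum_{f\lessdot f'}c_{f'}\Pi_{f'}$. For $g\ge f$, define a $T$-stable divisor on $Y_{f,g}$ by
\[
D_g=\sum_{f\lessdot f'\le g}c_{f'}Y_{f',g}.
\]
Near $\Pi_g^\circ$ we have $D=\phi^*D_g$. Since $\phi$ is smooth, $D$ is Cartier at a point there if and only if $D_g$ is Cartier at its image. In particular, the non-Cartier locus of $D$ is a closed union of strata.

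Let $\Pi_g$ be a component of this locus. Then $D$ is Cartier off $\Pi_g$ in a neighborhood of $\Pi_g^\circ$. So $D_g$ is Cartier on a punctured neighborhood of $0$, and by the contracting action it is Cartier on $Y^*_{f,g}$. It is not Cartier at $0$. Hence $\dim Y_{f,g}\ge2$, and $D_g$ is not principal on $Y_{f,g}^*$. By Theorem~\ref{thm:pic}, $f\to g$ is a singular move of type I or II. This proves the first statement.

Since $\Pi_f$ is normal and Cohen--Macaulay, its non-Gorenstein locus is the non-Cartier locus of a canonical divisor. A component $\Pi_h$ of type I or II lies in this locus exactly when its model cone is not Gorenstein, which means that its matrices are not square. This gives (1).

For such a component, the local class group of $Y_{f,h}$ at $0$ is $\Z$. The pullback of a generator is not Cartier along $\Pi_h^\circ$, so its closure in $\Pi_f$ is not Cartier anywhere on $\Pi_h$. With the first statement, this gives (2). If $D$ is not Cartier at $V$, then $V$ lies on such a component $\Pi_h$ for which $D_h$ is nonzero in $\Z$. No positive multiple of $D$ is then Cartier at any point of $\Pi_h$, which gives (3).
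\end{proof}

\begin{Lemma}\label{lem:fixed}
If $\Pi_f$ is factorial at a $T$-fixed point, then it is smooth there.
\end{Lemma}

\begin{proof}
The standard chart of $Gr(k,n)$ at the fixed point is a space of $k\times(n-k)$ matrices, and the ideal of $\Pi_f$ in it is generated by minors. Let $Z$ be the generic matrix in which the entries that vanish on $\Pi_f$ are replaced by $0$. The chart of $\Pi_f$ has coordinate ring $\C[Z]/I$, where the prime ideal $I$ is generated by minors of $Z$. By Section~\ref{sec:cones}, this graded ring is a unique factorization domain.

Suppose $I\ne0$. Choose a nonzero minor $\det Z'\in I$ of least size $r\ge2$. Then $I$ has no nonzero element of degree less than $r$. The adjugate of $Z'$ has nonzero determinant, so it has a nonzero $2\times2$ minor $F_1F_2-F_3F_4$, where the $F_i$ are homogeneous of degree $r-1$. By Jacobi's identity this minor is a multiple of $\det Z'$, so it lies in $I$. Since $I$ is prime, none of the $F_i$ is zero.

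Homogeneous irreducible polynomials of degree less than $r$ remain irreducible modulo $I$, and nonproportional ones remain nonproportional. Unique factorization in $\C[Z]/I$ therefore gives $F_1F_2=cF_3F_4$ in $\C[Z]$ for a scalar $c$. Reducing modulo $I$ shows that $c=1$, a contradiction. So $I=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Rational smoothness is covered by Theorem~\ref{thm:main}. The other three conditions are equivalent to each other by Theorem~\ref{thm:div}, and they hold when $\Pi_f$ is smooth. If $\Pi_f$ is singular, then its singular locus contains a $T$-fixed point, and $\Pi_f$ is not factorial there by Lemma~\ref{lem:fixed}.
\end{proof}

\begin{Rem}
By Lemma~\ref{lem:fixed} and Theorem~\ref{thm:div}(2), every singular $T$-fixed point lies on a component of type I or II. Omitting the components of type III would therefore not change the set of singular fixed points computed in \cite{BW,F1}.
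\end{Rem}

\begin{Rem}\label{rem:dou}
For $u\in S_m$, define $f_u\in\mathrm{Bd}(m,2m)$ by $f_u(i)=u(i)+m$ for $1\le i\le m$ and $f_u(i)=i+m$ for $m<i\le2m$. By Lemma~\ref{lem:block}, $Y_{f_u,f_v}$ is the Kazhdan--Lusztig slice of $X_u$ at $v$. The class group of $X_u$ is generated by Schubert divisors. So the proof of Theorem~\ref{thm:div} applies to $X_u$ and recovers Dou's theorem on non-Cartier loci in type $A$ \cite{Do}.
\end{Rem}

\section{Future Directions}\label{sec:future}

The local complete intersection property lies between smoothness and the Gorenstein property, and it is not settled here. \'Ulfarsson and Woo \cite{UW} characterized the Schubert varieties that have it everywhere.

\begin{Prob}
Determine the points at which a positroid variety is a local complete intersection.
\end{Prob}

Theorem~\ref{thm:main} shows that the generic singularities of positroid varieties already occur on Schubert varieties of the finite flag variety. We do not know whether this persists on deeper strata.

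\begin{Prob}
Is every slice $Y_{f,g}$ isomorphic, up to factors of affine space, to a Kazhdan--Lusztig slice for a finite symmetric group?
\end{Prob}

Boundedness is what prevents a pattern from overlapping its own translates in Proposition~\ref{prop:unwrap}. Other partial flag varieties require an analysis of such overlaps.

\begin{Prob}
Determine the singular loci of projected Richardson varieties in all partial flag varieties of type $A$.
\end{Prob}

\end{document}
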